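\documentclass[reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true, citecolor=blue, linkcolor=black]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Lsup}{\overline{\mathsf L}}
\newcommand{\Linf}{\underline{\mathsf L}}
\def\C{\mathbb{C}}
\def\E{\mathbb{E}}
\def\F{\mathbb{F}}
\def\HH{\mathbb{H}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cA{\mathcal A}
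\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cF{\mathcal F}
\def\cH{\mathcal H}
\def\cJ{\mathcal J}
\def\cK{\mathcal K}
\def\cL{\mathcal L}
\def\cN{\mathcal N}
\def\cR{\mathcal R}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\cW{\mathcal W}
\def\bb{\mathsf b}
\def\cc{\mathsf c}
\def\ww{\mathsf w}

\begin{document}

\title[Upper Tail Large Deviations of elliptic random matrices]{Universality of Upper Tail Large Deviations for \\ Real, Complex and Quaternion Elliptic Random Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study eigenvalues outside the support of the elliptic law for real, complex and quaternion elliptic matrices with sub-Gaussian entries. For Gaussian entries, Byun, Lee and Oh found the exponential rate of the probability of one such eigenvalue. We prove that their formula is always a lower bound, that it is always exact near the ellipse, and that it is exact everywhere for sharp sub-Gaussian entries. In the last case we obtain a large deviation principle for the whole configuration of outliers. When the pairs of transposed entries are exchangeable, sharpness is also necessary for this principle. For bounded exchangeable entries that are not sharp, we give a variational formula for the rate of one outlier.
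\end{abstract}

\maketitle

\section{Introduction}

Large deviations of extremal eigenvalues were first understood for models with an explicit eigenvalue density. For the Gaussian orthogonal, unitary and symplectic ensembles, with Dyson index $\beta=1,2,4$ and limiting spectrum $[-2,2]$, it is known \cite{BDG01,MV09} that for $s>2$,
\begin{equation}\label{Hermitian}
\lim_{N\to\infty}\frac1{\beta N}\log\P\Big[\max_j x_j\ge s\Big]=-\frac{s\sqrt{s^2-4}}4+\log\frac{s+\sqrt{s^2-4}}2 .
\end{equation}
Guionnet and Husson \cite{GH20,GH22} showed that this formula, and its version for several eigenvalues, persists for real and complex Wigner matrices with \emph{sharp sub-Gaussian} entries. These are entries whose Laplace transform is dominated by the Gaussian one. For other laws the rate can change \cite{AGH21}. Cook, Ducatez and Guionnet \cite{CDG23} proved, for real entries and under mild technical assumptions, that \eqref{Hermitian} always holds for $s$ close to $2$, and that it holds for all $s$ only in the sharp class.

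\medskip

For non-Hermitian matrices the natural observables are the spectral radius and the rightmost eigenvalue. Their upper tails for the complex and real Ginibre ensembles were obtained in \cite{CMV16,XZ25}; see \cite{MM26} for precise asymptotics in radial determinantal models. Byun, Lee and Oh \cite{BLO26} treated the elliptic Ginibre ensembles in all three symmetry classes, with even dimension in the real case. They also found the rate for an eigenvalue to visit a given region outside the ellipse. Their proof uses Hermite polynomial formulas for the one-point functions, and so is specific to Gaussian entries.

Beyond Gaussian entries, the closest work is that of Han \cite{Ha26} on real and complex matrices with i.i.d.\ sub-Gaussian entries. Han proved that the Ginibre formula is a lower bound for the upper tail of the spectral radius. The matching upper bound is proved there for sharp sub-Gaussian complex laws, for which discs outside the unit circle are also treated, and for symmetric real laws whose even moments are at most Gaussian. Conjectures for invariant non-Hermitian ensembles appear in \cite{BP26}.

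Here we consider elliptic matrices, whose transposed entries are dependent, and determine how far the theorems of \cite{BLO26} extend. The following results hold in all three symmetry classes, with no parity restriction, and allow discrete entries.

\begin{itemize}
\item Theorem~\ref{Thm radius} shows that the Gaussian rate governs the spectral radius and the rightmost eigenvalue for sharp sub-Gaussian entries. Near the ellipse it does so for all sub-Gaussian entries.
\smallskip
\item Theorem~\ref{Thm domain} extends this to arbitrary domains and to the joint law of all outliers. Theorem~\ref{Thm necessity} shows that sharpness is necessary.
\smallskip
\item Theorem~\ref{Thm bounded} gives the rate in the non-universal regime for bounded entries. For unbounded entries a rate need not exist; see Remark~\ref{Rem no rate}.
\smallskip
\item These theorems rest on Proposition~\ref{Prop main}, an estimate for almost invariant subspaces that takes the place of the one-point function asymptotics.
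\end{itemize}

\section{Main results}

Let $\F\in\{\R,\C,\HH\}$ and $\beta=\dim_\R\F$, and fix $\tau\in(-1,1)$. Scalars act on vectors from the right. For matrices over $\F$ we put $\langle S,T\rangle=\re\Tr S^*T$ and $\|T\|^2=\langle T,T\rangle$, and we write $\|T\|_\op$ for the operator norm. Let $\chi(M)=M$ if $\beta=1,2$, and let $\chi(M)$ be the usual complex representation of double size if $\beta=4$. We write $\spec M$ for the spectrum of $\chi(M)$. A $k\times k$ matrix has $k$ \emph{eigenvalues}: if $\beta=4$, we keep from each conjugate pair the member in the closed upper half-plane.

An \emph{elliptic matrix} is $X=N^{-1/2}(x_{ij})_{i,j=1}^N$, where the pairs $(x_{ij},x_{ji})$, $i<j$, are copies of $(\xi_1,\xi_2)\in\F^2$, the $x_{ii}$ are copies of $\xi_0\in\F$, and all these copies are independent. We always assume that $\xi_0,\xi_1,\xi_2$ are centred, that
\begin{equation}\label{covariance}
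\E\big(\langle t_1,\xi_1\rangle+\langle t_2,\xi_2\rangle\big)^2=\frac1\beta\big(|t_1|^2+|t_2|^2+2\tau\re(t_1t_2)\big),\qquad t_1,t_2\in\F,
\end{equation}
and that for some $K<\infty$,
\begin{equation}\label{subG}
\E e^{(|\xi_1|^2+|\xi_2|^2)/K^2}\le2,\qquad \E e^{|\xi_0|^2/K^2}\le 2 .
\end{equation}
Condition \eqref{covariance} is the covariance of the elliptic Ginibre ensemble. It gives $\E|\xi_1|^2=\E|\xi_2|^2=1$ and $\E\xi_1\xi_2=\E\xi_2\xi_1=\tau$. We call the entries \emph{exchangeable} if $(\xi_1,\xi_2)$ and $(\xi_2,\xi_1)$ have the same law. We call them \emph{sharp sub-Gaussian} if
\begin{align}
\log\E e^{\langle t_1,\xi_1\rangle+\langle t_2,\xi_2\rangle}&\le\frac1{2\beta}\big(|t_1|^2+|t_2|^2+2\tau\re(t_1t_2)\big)&&\text{for all }t_1,t_2\in\F,\label{sharp pair}\\
\log\E e^{\langle t,\xi_0\rangle}&\le\frac1{2\beta}\big(|t|^2+\tau\re t^2\big)+o(|t|^2)&&\text{as }|t|\to\infty.\label{sharp diag}
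\end{align}

The basic example is
\begin{equation}\label{iid model}
X=\frac{\sqrt{1+\tau}}2(\mathcal G+\mathcal G^*)+\frac{\sqrt{1-\tau}}2(\mathcal G-\mathcal G^*),
\end{equation}
where the entries of $\sqrt N\mathcal G$ are independent copies of a centred sub-Gaussian $g\in\F$ with $\E\langle t,g\rangle^2=|t|^2/\beta$. Gaussian $g$ gives the ensembles of \cite{BLO26}. The entries of \eqref{iid model} are exchangeable, and they are sharp sub-Gaussian exactly when $\log\E e^{\langle t,g\rangle}\le|t|^2/(2\beta)$ for all $t$. This holds, for instance, if the real components of $g$ are independent and are scaled signs or uniform variables.

The elliptic law is the uniform distribution on
\[
E=\Big\{x+iy:\ \frac{x^2}{(1+\tau)^2}+\frac{y^2}{(1-\tau)^2}\le1\Big\}.
\]
For $z\notin E$, let $\psi=\psi(z)$ be the solution of $z=\psi+\tau/\psi$ with $|\psi|>1$. Following \cite{BLO26}, put
\[
V(z)=\frac{|z|^2-\tau\re z^2}{1-\tau^2},\qquad \check V(z)=1+\tau\re\psi^{-2}+2\log|\psi|,\qquad \Omega=V-\check V .
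\]
Substituting $\psi=re^{i\theta}$ gives
\begin{equation}\label{Omega polar}
\Omega(z)=f_\tau(r^2)\cos^2\theta+f_{-\tau}(r^2)\sin^2\theta,\qquad f_\tau(t)=\frac{t-1+\tau(1-1/t)}{1+\tau}-\log t .
\end{equation}
Here $f_\tau(1)=0$ and $f_\tau'(t)=\frac{(t-1)(t-\tau)}{(1+\tau)t^2}$. Hence $\Omega$ is positive on $E^c$ and grows quadratically.

\subsection{Spectral radius and rightmost eigenvalue}

Let $z_1,\dots,z_N$ be the eigenvalues of $X$, and let $\Phi_\tau(s)=\frac12\Omega(s)$ be the rate function of \cite[Theorem 2.1]{BLO26}.

\begin{theorem}[\textbf{Universality for the spectral radius and the rightmost eigenvalue}]\label{Thm radius}
Let $\tau\in[0,1)$. If the entries are sharp sub-Gaussian, then for every $s>1+\tau$,
\begin{equation}\label{radius}
\lim_{N\to\infty}\frac1{\beta N}\log\P\Big[\max_j|z_j|\ge s\Big]=\lim_{N\to\infty}\frac1{\beta N}\log\P\Big[\max_j\re z_j\ge s\Big]=-\Phi_\tau(s).
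\end{equation}
Without sharpness, \eqref{radius} holds for $1+\tau<s\le s_*$, where $s_*>1+\tau$ depends only on $\tau$ and $K$. Moreover, both lower limits are at least $-\Phi_\tau(s)$ for every $s>1+\tau$.
\end{theorem}

\subsection{Arbitrary domains and several outliers}

For $z\notin E$, put $J(z)=\Omega(z)$ if $\beta=1$ and $z\notin\R$, and $J(z)=\frac12\Omega(z)$ otherwise.

A \emph{configuration} is an integer-valued measure on $E^c$ that is finite on sets bounded away from $E$. We require it to be invariant under conjugation if $\beta=1$, and to be carried by $\{\im z\ge0\}$ if $\beta=4$. Configurations carry the weakest topology for which $\zeta\mapsto\int f\,d\zeta$ is continuous whenever $f$ is bounded, continuous and zero near $E$. Set
\[
\Xi_N=\sum_{j:\,z_j\notin E}\delta_{z_j},\qquad \cJ(\zeta)=\frac12\int\Omega\,d\zeta .
\]

\begin{theorem}[\textbf{Universality for general domains and for all outliers}]\label{Thm domain}
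There is $c_*=c_*(\tau,K)>0$ for which the following holds. For sharp sub-Gaussian entries it holds with $c_*=\infty$.
\begin{itemize}
\item[(i)] If $U\subset\C$ is a Borel set bounded away from $E$, and $p_N(U)=\P[\spec X\cap U\neq\emptyset]$, then
\[
-\inf_{U^\circ}J\le\liminf_{N\to\infty}\frac{\log p_N(U)}{\beta N}\le\limsup_{N\to\infty}\frac{\log p_N(U)}{\beta N}\le-\min\Big\{c_*,\inf_UJ\Big\}.
\]
\item[(ii)] If $\mathsf C$ is a closed set of configurations and $\mathsf O$ is an open one with $\inf_{\mathsf O}\cJ<c_*$, then
\[
\limsup_{N\to\infty}\frac{\log\P[\Xi_N\in\mathsf C]}{\beta N}\le-\min\Big\{c_*,\inf_{\mathsf C}\cJ\Big\},\qquad
\liminf_{N\to\infty}\frac{\log\P[\Xi_N\in\mathsf O]}{\beta N}\ge-\inf_{\mathsf O}\cJ .
\]
\end{itemize}
In particular, for sharp sub-Gaussian entries $\Xi_N$ satisfies a large deviation principle with speed $\beta N$ and rate function $\cJ$.
\end{theorem}

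For open $U$, the number $\inf_UJ$ is the rate in \cite[Theorem 2.2]{BLO26}. That theorem covers all measurable $U$ by means of essential infima. This formulation cannot extend to discrete entries, whose eigenvalues lie in a fixed countable set.

\subsection{Entries that are not sharp sub-Gaussian}

\begin{theorem}[\textbf{Necessity of sharpness}]\label{Thm necessity}
\leavevmode
\begin{itemize}
\item[(i)] For exchangeable entries, $\Xi_N$ satisfies the large deviation principle with speed $\beta N$ and rate function $\cJ$ if and only if the entries are sharp sub-Gaussian.
\item[(ii)] For the model \eqref{iid model}, Theorem~\ref{Thm domain}\,\textup{(i)} holds with $c_*=\infty$ if and only if the entries are sharp sub-Gaussian. If they are not, and $\beta=1$ and $\tau\ge0$, then \eqref{radius} fails for the spectral radius for all large $s$.
\end{itemize}
\end{theorem}

\begin{theorem}[\textbf{The rate for bounded entries}]\label{Thm bounded}
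Suppose that the entries are bounded and exchangeable, and let $\mu$ be the law of $(\xi_1,\xi_2)$. Define $J_\mu$ on $E^c$ by the variational formulas \eqref{R mu} and \eqref{J mu}. Then $J_\mu$ is lower semicontinuous, $\min\{J,c_*\}\le J_\mu\le J$, and for every Borel set $U$ bounded away from $E$,
\[
-\inf_{U^\circ}J_\mu\le\liminf_{N\to\infty}\frac{\log p_N(U)}{\beta N}\le\limsup_{N\to\infty}\frac{\log p_N(U)}{\beta N}\le-\inf_{\overline U}J_\mu .
\]
\end{theorem}

\begin{remark}[Correlated signs]
Let $\beta=1$, let $\xi_1,\xi_2$ be uniform signs with $\E\xi_1\xi_2=\tau$, and let $\xi_0$ be bounded. With $p=(1+\tau)/2$, the Laplace transform of the pair is $p\cosh(t_1+t_2)+(1-p)\cosh(t_1-t_2)$. Comparing Taylor coefficients shows that $1+p(\cosh u-1)\le e^{pu^2/2}$ for all $u$ exactly when $p\ge1/3$. Also $e^x+e^y-1\le e^{x+y}$ for $x,y\ge0$. Thus the outliers of a correlated sign matrix obey the Gaussian large deviation principle if and only if $|\tau|\le1/3$.
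\end{remark}

\begin{remark}[A rate need not exist]\label{Rem no rate}
Theorem~\ref{Thm bounded} is false for general sub-Gaussian entries. Fix the law of $(\xi_1,\xi_2)$ and a large $s$. Let $\xi_0$ take each value $\pm l!$ with probability $e^{-\gamma(l!)^2}$ for large $l$, and let it be $0$ otherwise. Along $N=l\,(l!)^2$, the diagonal of $X$ is $o(1)$ outside a superexponentially small event. So $\P[\max|z_j|\ge s]\le e^{-cs^2N}$ by \eqref{norm bound}, with $c$ independent of $\gamma$. Along $N=\lfloor(l!/2s)^2\rfloor$, one large diagonal entry gives the lower bound $e^{-4\gamma s^2N-o(N)}$. For $4\gamma<c$ there is therefore no limit. Above the level $c_*$, we do not determine the rate for unbounded non-sharp laws with regular tails.
\end{remark}

\subsection{Almost invariant subspaces outside the droplet}

Let $Z\in\F^{k\times k}$ have eigenvalues $\lambda_1,\dots,\lambda_k\notin E$. We consider the events
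\[
\cE(Z,\delta)=\big\{\exists\,F\in\F^{N\times k}:\ F^*F=1,\ \|XF-FZ\|\le\delta\big\},\qquad \cB_R=\{\|X\|_\op\le R\},
\]
and the quantities
\[
\cV(Z)=\frac{\|Z\|^2-\tau\re\Tr Z^2}{1-\tau^2},\qquad d(Z)=\frac12\sum_{j=1}^k\big(\check V(\lambda_j)-1\big),\qquad \cR(Z)=\frac{\cV(Z)-k}2-d(Z).
\]
The Schur decomposition of $\chi(Z)$ gives
\begin{equation}\label{Schur}
\cR(Z)\ge\frac12\sum_{j=1}^k\Omega(\lambda_j),\qquad\text{with equality if $Z$ is normal.}
\end{equation}

\begin{proposition}[\textbf{Probability of an almost invariant subspace}]\label{Prop main}
For every $\delta>0$,
\begin{equation}\label{prop lower}
\liminf_{N\to\infty}\frac1{\beta N}\log\P[\cE(Z,\delta)]\ge-\cR(Z).
\end{equation}
For every $R\ge1$ there is $\gamma_R>0$, depending only on $R,\tau,K$, such that for all $k$ and $\|Z\|_\op\le R$,
\begin{equation}\label{prop upper}
\lim_{\delta\to0}\limsup_{N\to\infty}\frac1{\beta N}\log\P[\cE(Z,\delta)\cap\cB_R]\le-\min\big\{\cR(Z),\,\gamma_R(1+\cR(Z))\big\}.
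\end{equation}
For sharp sub-Gaussian entries one can take $\gamma_R=1$.
\end{proposition}

\begin{remark}[Origin of the method]
We integrate a Gaussian weight of $XF-FZ$ over $F$. This regularises the classical count of eigenvalues through their eigenvectors \cite{EKS94}. For one vector and i.i.d.\ entries, Han \cite{Ha26} uses this weight together with Lindeberg replacement and concentration of determinants. Separating the localised part of an eigenvector, and separating its scales by pigeonholing, are ideas from \cite{CDG23}. Localisation on about $\sqrt N$ sites appears in \cite{AGH21}.

Two further arguments are needed here. One is a bound on the localised part whose constants do not depend on $k$. The other uses this uniformity and the maximum principle to pass from approximate to true eigenvalues.
\end{remark}

\subsection*{Plan of the paper}
Section~\ref{Sec finite} contains the Gaussian formulas and the comparison estimates. In Section~\ref{Sec large} we prove Proposition~\ref{Prop main} and its counterpart for bounded entries, and then deduce the theorems.

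\section{Formulas and estimates for finite \texorpdfstring{$N$}{N}}\label{Sec finite}

The letters $c,c_0,c_1$ denote positive constants that may change from one proof to the next. The standard net argument gives
\begin{equation}\label{norm bound}
\P[\cB_R^c]\le e^{-cR^2N}\qquad\text{for }R\ge c_0,
\end{equation}
with $c,c_0$ depending only on $K$. This uses only independence, centring and \eqref{subG}. For a square matrix $T$ let $\Sigma(T)=\|T\|^2+\tau\re\Tr T^2$. Then
\begin{equation}\label{duality}
\cV(M)=\max_T\big(2\langle T,M\rangle-\Sigma(T)\big),\qquad\text{with maximiser }T=\frac{M-\tau M^*}{1-\tau^2}.
\end{equation}
For the elliptic Ginibre ensemble, $\langle T,X\rangle$ has variance $\Sigma(T)/(\beta N)$.

In this section $k$ is fixed, $I\subset\{1,\dots,N\}$ is deterministic with $|I|=o(N)$, and $n=N-|I|$. We decompose
\[
X=\begin{pmatrix}A&B\\C&D\end{pmatrix}
\]
according to $I$ and $I^c$. The $n\times n$ block $D$ is independent of $(A,B,C)$. For a matrix $W$ with rows $w_j$, we write $W_S$ for its restriction to the rows in $S$, extended by zero when convenient.

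\subsection{The regularised determinant}

We regard $\cL W=DW-WZ$ as a real linear operator on $\F^{n\times k}\cong\R^{\beta nk}$.

\begin{lemma}\label{Lem det}
Let $\spec Z\cap E=\emptyset$. There are numbers $d_\eta$, tending to $d(Z)$ as $\eta\to0$, such that for all $\eta,t>0$, some $c>0$ and all large $N$,
\[
\P\Big[\Big|\frac1{2\beta N}\log\det(\cL^T\cL+\eta^2)-d_\eta\Big|>t\Big]\le e^{-cN^{3/2}}.
\]
\end{lemma}

\begin{proof}
We first compute the limit of the mean. Let $l_1,l_2$ be the creation operators of two orthonormal vectors on a full Fock space, and let $\alpha_\pm=\sqrt{(1\pm\tau)/2}$. Put
\[
l_+=\alpha_+l_1+i\alpha_-l_2,\qquad l_-=\alpha_+l_1^*+i\alpha_-l_2^*,\qquad \mathsf x=l_++l_- .
\]
The element $\mathsf x$ is a combination of two free semicircular elements, so the vacuum state $\tr$ is a trace on the $C^*$-algebra that it generates. By Wigner's moment argument, the expected $*$-moments of $\chi(D)$ converge to those of $\mathsf x$. Indeed, only doubled trees contribute, and removing a leaf produces the real factor $1$ or $\tau$, also when $\F=\HH$.

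The complexification of $\cL$ has the same singular value distribution as $\chi(D)\otimes1-1\otimes\chi(Z)^T$. Hence the mean converges to
\[
d_\eta=\tfrac k2\tr\log(\mathsf y^*\mathsf y+\eta^2),\qquad \mathsf y=\mathsf x\otimes1-1\otimes\chi(Z)^T,
\]
where the trace is normalised.

We have $l_-l_+=\tau$ and $\|l_\pm\|_\op=1$. So for $z\notin E$,
\[
z-\mathsf x=\psi\,(1-l_-/\psi)(1-l_+/\psi)
\]
is invertible, and $\tr(z-\mathsf x)^{-1}=1/\psi$. Along a smooth path of invertible elements, $\frac{d}{dt}\tr\log|\mathsf y_t|=\re\tr(\mathsf y_t^{-1}\dot{\mathsf y}_t)$. The function $1/\psi$ is the $z$-derivative of $\log\psi+\tau/(2\psi^2)$. Comparing at infinity, we get $\tr\log|z-\mathsf x|=\frac12(\check V(z)-1)$.

In a Schur basis of $\chi(Z)^T$, the element $\mathsf y$ is triangular with invertible diagonal entries, so it is invertible. By the derivative formula, scaling its off-diagonal part to zero does not change $\tr\log|\mathsf y|$. Therefore $d_\eta\to d(Z)$.

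For the concentration we follow \cite{GZ00}. The function $\log(s^2+\eta^2)$ has an integrable second derivative, so it is a difference of two even convex Lipschitz functions. Our statistic is thus a difference of two convex $O(1/N)$-Lipschitz functions of $(x_{ij})$. Replace by zero each pair and each diagonal entry of modulus greater than $N^{1/4}$. By \eqref{subG} and the exponential Markov inequality, this moves $(x_{ij})$ by more than $t'N$ with probability at most $e^{-cN^2}$, for any fixed $t'>0$. It changes the mean of the statistic by $o(1)$.

Talagrand's inequality \cite{Ta95} states that a convex $1$-Lipschitz function of independent vectors bounded by $b$ deviates from its median by $s$ with probability at most $4e^{-cs^2/b^2}$. Taking $b=N^{1/4}$ and $s$ of order $N$ completes the proof.
\end{proof}

\subsection{Gaussian formulas}

Fix $\epsilon\in(0,1]$. On $\F^{n\times k}$, consider the probability density
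\[
\varphi_\epsilon(y)=\Big(\frac{\beta N}{2\pi\epsilon^2}\Big)^{\beta nk/2}e^{-\beta N\|y\|^2/(2\epsilon^2)} .
\]
Let $D^{\rm G}$ be the block $D$ of the elliptic Ginibre ensemble, and put $p_W(y)=\E\varphi_\epsilon(D^{\rm G}W-y)$. This is the centred Gaussian density with covariance form $q_W/(\beta N)$, where
\[
q_W(u)=\Sigma(uW^*)+\epsilon^2\|u\|^2=\langle u,u(Q+\epsilon^2)\rangle+\tau\re\Tr(W^*u)^2,\qquad Q=W^*W .
\]
The last term is a form of rank at most $\beta k^2$, and its modulus is at most $|\tau|$ times the preceding term. So it changes the determinant by a bounded factor, and
\begin{equation}\label{p formula}
p_W(y)=e^{O(1)}\Big(\frac{\beta N}{2\pi}\Big)^{\beta nk/2}\frac{e^{-\beta Nq_W^*(y)/2}}{\det(Q+\epsilon^2)^{\beta n/2}},\qquad q_W^*(y)=\max_u\big(2\langle u,y\rangle-q_W(u)\big).
\end{equation}
Here the determinant of a Hermitian $k\times k$ matrix is the product of its $k$ eigenvalues. For bounded $W$ and $y$, it follows that
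\begin{equation}\label{F def}
\frac{p_W(y)}{\varphi_1(W)}=e^{-\beta N\cF_\epsilon(\Gamma)+o(N)},\qquad \cF_\epsilon(\Gamma)=\frac12\Big(q_W^*(y)+\log\det(Q+\epsilon^2)-\Tr Q\Big).
\end{equation}
The last expression depends only on the $2k\times2k$ Gram matrix $\Gamma$ of $(W,y)$. Taking $(W,y)=\Gamma^{1/2}$ shows that $\cF_\epsilon$ is continuous.

We also use the notation $\hat W=WQ^{-1/2}$, defined for almost every $W$, and the measure
\[
\mathsf m(dW)=\Big(\frac{\beta N}{2\pi e}\Big)^{\beta nk/2}\det(Q+\epsilon^2)^{-\beta n/2}\,\mathbf 1_{\|W\|_\op\le2}\,dW .
\]

\begin{lemma}\label{Lem volume}
Uniformly over orthogonal projections $\Pi$ of $\F^n$ of rank $r\le2k$, and with $\omega=\Pi\hat W$,
\[
\int\exp\Big(\frac{\beta N}2\Big(\|\omega\|^2+\frac12\|\omega^*\omega\|^2\Big)\Big)\,\mathsf m(dW)\le e^{o(N)} .
\]
\end{lemma}

\begin{proof}
Let $Q'=W^*(1-\Pi)W$ and $n'=n-3k$. We have
\[
\det Q'=\det Q\,\det(1-\omega^*\omega)\le \det Q\;e^{-\|\omega\|^2-\frac12\|\omega^*\omega\|^2}.
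\]
Since $W$ and $\omega$ are bounded, the integral is at most $e^{o(N)}(\beta N/2\pi e)^{\beta nk/2}$ times
\[
\int e^{-\|W\|^2}(\det Q')^{-\beta n'/2}\,dW=\pi^{\beta nk/2}\prod_{j=1}^k\frac{\Gamma\big(\beta(3k-r-j+1)/2\big)}{\Gamma\big(\beta(n-r-j+1)/2\big)} .
\]
This identity holds because the squared Gram--Schmidt lengths of the columns of a Gaussian matrix are independent Gamma variables. Stirling's formula now gives the claim.
\end{proof}

\subsection{Comparison with Gaussian entries}

A \emph{gauge} is a bounded nondecreasing function $\phi\ge0$ on $[0,1]$ with $\phi(0+)=0$. A matrix $W$ is \emph{$\phi$-flat} if $\|W_S\|\le\phi(|S|/N)$ for every set $S$ of rows. Gauges never depend on $N$. A perturbation whose norm is uniformly $o(1)$ can be absorbed by enlarging the gauge. By the Cauchy--Schwarz inequality,
\begin{equation}\label{fourth}
N\sum_j|w_j|^4\le b\quad\Longrightarrow\quad W\text{ is flat with gauge }(bt)^{1/4}.
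\end{equation}

\begin{lemma}\label{Lem localise}
Let $Y$ be a random $N\times k$ matrix with $\|Y\|\le c_0$ on an event $\cE_N$. Every sequence of values of $N$ has a subsequence along which the following holds. There are a gauge $\phi$, integers $m_N=o(N)$ and events $\cE_N'\subset\cE_N$ with $\P[\cE'_N]\ge e^{-o(N)}\P[\cE_N]$, such that on $\cE_N'$ the matrix $Y$ becomes $\phi$-flat when its $m_N$ largest rows are deleted.
\end{lemma}

\begin{proof}
Let $v_l$ be the squared norm of the $\lfloor2^{-l}N\rfloor$ largest rows. Only $O(\log N)$ of these numbers are nonzero. By pigeonholing, we can fix all of them up to $1/N$ on an event $\cE_N'$ of the required probability. Pass to a subsequence along which $v_l\to\bar v_l$ for each $l$, and let $\bar v=\lim_l\bar v_l$. Choose $l_N\to\infty$ so slowly that $v_{l_N}\to\bar v$, and put $m_N=\lfloor2^{-l_N}N\rfloor$. For fixed $l$, any $2^{-l-1}N$ of the remaining rows have squared norm at most $\bar v_l-\bar v+o(1)$. This provides the gauge.
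\end{proof}

The next lemma is a multiplicative form of Lindeberg's principle; cf.\ \cite{Ch06}.

\begin{lemma}\label{Lem Lindeberg}
For fixed $\epsilon$ and $\phi$, uniformly over $\phi$-flat $W,y\in\F^{n\times k}$,
\[
\E\varphi_\epsilon(DW-y)=e^{o(N)}p_W(y).
\]
\end{lemma}

\begin{proof}
Let $\alpha=\beta/(2\epsilon^2)$ and $f(D)=e^{-\alpha N\|DW-y\|^2}$. Obtain $W'$ from $W$ by replacing its $\lceil N^{4/5}\rceil$ largest rows by zero. Then $\|W-W'\|=o(1)$ and $\max_j|w_j'|=O(N^{-2/5})$.

Let $b=N^{1/8}$ and $h(r)=r^2h_0(r/b)$, where $h_0$ is smooth, compactly supported, $[0,1]$-valued and equal to $1$ on $[-1,1]$. Put
\[
\tilde f(D)=\exp\Big(-\alpha\sum_r h(r)\Big),
\]
where $r$ runs over the real coordinates of $\sqrt N(DW'-y)$.

We claim that $\E\tilde f=e^{o(N)}\E f$. Both functions are at most $1$, and both means are at least $e^{-O(N)}$ by Jensen's inequality. By \eqref{norm bound}, we may therefore restrict either mean to $\|D\|_\op\le R$ for a large constant $R$. On that event $f\le e^{o(N)}\tilde f$, because $h(r)\le r^2$.

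Conversely, on the same event at most $O(N^{3/4})$ rows contain a coordinate with $|r|>b$. By flatness of $W$,
\[
\tilde f\le e^{o(N)}\sum_{|S|\le N^{4/5}}f_S,\qquad f_S=\exp\big(-\alpha N\|D_{S^cS^c}W_{S^c}-y_{S^c}\|^2\big).
\]
For deterministic $S$, the conditional mean of $\|DW-y\|^2$ given $D_{S^cS^c}$ equals
\[
\|D_{S^cS^c}W_{S^c}-y_{S^c}\|^2+\|y_S\|^2+O\big(\|W_S\|^2+|S|/N\big).
\]
So $\E f_S\le e^{o(N)}\E f$ by the conditional Jensen inequality. There are $e^{o(N)}$ sets $S$, and the claim follows. It applies to $D^{\rm G}$ as well.

It remains to compare $\E\tilde f(D)$ with $\E\tilde f(D^{\rm G})$. Regard $\tilde f$ as a function of one pair $x=(x_{ij},x_{ji})$. For $l\le3$, the $l$-th derivatives of $\log\tilde f$ are bounded by $\kappa_{ij}^l$, where $\kappa_{ij}=c_1b(|w_i'|+|w_j'|)=o(1)$. The third derivatives of $\tilde f$ are therefore $O(\kappa_{ij}^3e^{|x|})\tilde f(0)$. By Taylor's formula and \eqref{covariance}, making this pair Gaussian multiplies the mean by $1+O(\kappa_{ij}^3)$. For a diagonal entry the factor is $1+O(\kappa_{ii})$. Finally,
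\[
\sum_{i<j}\kappa_{ij}^3+\sum_i\kappa_{ii}=O\big(b^3N^{3/5}+bN^{1/2}\big)=o(N).\qedhere
\]
\end{proof}

The blocks $A,B,C$ cannot be replaced by Gaussian ones. For them we have the following estimate, whose constant does not depend on $k$.

\begin{lemma}\label{Lem isometry}
Let $a\in\F^{I\times k}$ be deterministic, $\kappa\in(0,1]$ and $t\ge0$. Let $\cH$ be the event that $\|C\|_\op\le R$ and that
\begin{equation}\label{isometry}
\Big|\|Ca'+B^*b'\|^2-\|a'\|^2-\|b'\|^2-2\tau\langle a',b'\rangle\Big|+|\langle b',Aa'\rangle|\le\kappa\big(\|a'\|^2+\|b'\|^2\big)+t
\end{equation}
for all $a',b'\in\F^{I\times k}$ of operator norm at most $1$ whose columns lie in the range of $a$. Then $\P[\cH^c\cap\cB_R]\le e^{-c\kappa(\kappa+t)\beta N+o(N)}$, where $c$ depends only on $K$.
\end{lemma}

\begin{proof}
We use the Hanson--Wright inequality
\[
\P\big[|\langle x,Hx\rangle-\E\langle x,Hx\rangle|>s\big]\le2\exp\big(-c\min\{s^2/\|H\|^2,\,s/\|H\|_\op\}\big)
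\]
for a vector $x$ made of independent copies of $(\xi_1,\xi_2)$. It is stated in \cite{RV13} for independent scalars, and the proof there applies to blocks of bounded dimension. Indeed, Bernstein's inequality handles the diagonal blocks of $H$. The decoupling and the Gaussian comparison for the other blocks use only that linear forms in $x$ are sub-Gaussian.

By homogeneity it suffices to check \eqref{isometry} when $\max\{\|a'\|_\op,\|b'\|_\op\}=1$. Then $\sigma=\|a'\|^2+\|b'\|^2\ge1$. For fixed $a',b'$, the quadratic form $\|Ca'+B^*b'\|^2$ has mean $\frac nN(\sigma+2\tau\langle a',b'\rangle)$. Its matrix $H\ge0$ satisfies $\|H\|_\op\le2/N$ and $\Tr H\le\beta\sigma$, so $\|H\|^2\le2\beta\sigma/N$. The linear form $\langle b',Aa'\rangle$ is sub-Gaussian with variance proxy $O(\sigma/N)$.

Each of the two forms therefore deviates from its mean by $(\kappa\sigma+t)/4$ with probability at most $2e^{-c\kappa(\kappa\sigma+t)N}$. On $\cB_R$ it is enough to consider a $1/N$-net of pairs $(a',b')$, and such a net has polynomial size.
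\end{proof}

\section{Large-\texorpdfstring{$N$}{N} asymptotic analysis}\label{Sec large}

We write $\Lsup[\,\cdot\,]$ and $\Linf[\,\cdot\,]$ for the upper and lower limits of $\frac1{\beta N}\log\P[\,\cdot\,]$. The symbol $o_\eta(1)$ denotes a quantity that does not depend on $N$ and tends to zero with $\eta$. Relative entropy is denoted by $\Ent$. We recall the inequality
\begin{equation}\label{entropy}
\Q[\cE]\,\log\frac1{\P[\cE]}\le \Ent(\Q|\P)+\log2 .
\end{equation}

\subsection{A regularised Kac--Rice formula}

Fix $Z$ with $\spec Z\cap E=\emptyset$. Let $\eta>0$ be small, and from now on put $\epsilon=\eta^2$. Given $I$, a matrix $a\in\F^{I\times k}$ and a gauge $\phi$, let $\cW(r)$ be the set of $W\in\F^{n\times k}$ such that $W$ and $Ca$ are $\phi$-flat and
\begin{equation}\label{W def}
\|a^*a+W^*W-1\|+\|Aa+BW-aZ\|\le r .
\end{equation}
Write $y=WZ-Ca$, so that $DW-y=\cL W+Ca$. Define
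\[
\cN(r)=\int_{\cW(r)}\varphi_\epsilon(\cL W+Ca)\,dW,\qquad \cA(r)=\int_{\cW(r)}p_W(y)\,dW .
\]
The set $\cW(r)$ is determined by $(A,B,C)$. Lemma~\ref{Lem Lindeberg} therefore gives
\begin{equation}\label{first moment}
\E[\cN(r)\,|\,A,B,C]=e^{o(N)}\cA(r).
\end{equation}

\begin{lemma}\label{Lem KR}
\textup{(i)} Fix $R$. There is $c_0=c_0(k,R)$ such that the following holds for small $\eta$. Every sequence of values of $N$ has a subsequence along which there are a gauge $\phi$ and deterministic $I,a$, with $|I|=o(N)$ and $\|a\|_\op\le1$, such that for all events $\cH$ determined by $(A,B,C)$,
\[
\P[\cE(Z,\eta^3)\cap\cB_R]\le e^{\beta N(d(Z)+o_\eta(1))}\,\E\big[\mathbf 1_\cH\,\cA(c_0\eta)\big]+e^{o(N)}\P[\cH^c\cap\cB_R]+e^{-cN^{3/2}}.
\]

\textup{(ii)} Fix $\delta>0$. If $\eta$ is small, then for any gauge $\phi$, any deterministic $I,a$ with $|I|=o(N)$, and all large $N$,
\[
\E\cA(\sqrt\eta)\le e^{-\beta N(d(Z)-o_\eta(1))}\,\P[\cE(Z,\delta)]+e^{-N/\eta}.
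\]
\end{lemma}

\begin{proof}
(i) On $\cE(Z,\eta^3)\cap\cB_R$, choose the frame $F$ measurably. Apply Lemma~\ref{Lem localise} to $F$, and let $I'$ be the set of deleted rows. Apply it again to $XF_{I'}$, obtaining $I''$, and put $I=I'\cup I''$. By flatness, $\|F_{I\setminus I'}\|=o(1)$. So both $F$ and $XF_I$ are flat outside $I$.

We have $|I|\le\rho_NN$ for some deterministic $\rho_N\to0$. Approximate $F_I$ by a point $a$ of a $\rho_N$-net of $\{\|a\|_\op\le1\}$. There are $e^{o(N)}$ pairs $(I,a)$. At the cost of a factor $e^{o(N)}$, we may thus pass to a subevent $\cE'$ on which $(I,a)$ is deterministic. On $\cE'$, the matrices $W_0=F_{I^c}$ and $Ca$ are flat, $W_0$ satisfies \eqref{W def} with $r=2\eta^3$, and $v=\cL W_0+Ca$ has norm at most $2\eta^3$.

Fix $X$ in $\cE'$. On $\F^{n\times k}$, consider the Gaussian probability density
\begin{equation}\label{Gaussian density}
G\mapsto\det(\cL^T\cL+\eta^2)^{1/2}\,\varphi_\epsilon(\cL G)\,e^{-\beta N\eta^2\|G\|^2/(2\epsilon^2)} .
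\end{equation}
Its covariance is at most $\eta^2/(\beta N)$. By Markov's inequality, it gives mass at least $1/2$ to the symmetric set $\mathcal U=\{N\sum_j|g_j|^4\le c_1\eta^4\}$, where $c_1=c_1(k)$. By \eqref{fourth}, $W_0+\mathcal U\subset\cW(c_0\eta)$ for suitable $c_0$ and $\phi$. Moreover,
\[
\tfrac12\big(\varphi_\epsilon(v+u)+\varphi_\epsilon(v-u)\big)\ge e^{-\beta N\|v\|^2/(2\epsilon^2)}\varphi_\epsilon(u).
\]
Hence on $\cE'$,
\[
\cN(c_0\eta)\ge\tfrac12e^{-2\beta N\eta^2}\det(\cL^T\cL+\eta^2)^{-1/2}.
\]
Now apply Lemma~\ref{Lem det} with $t=\eta$, Markov's inequality for $\mathbf 1_\cH\cN(c_0\eta)$, and \eqref{first moment}.

(ii) On $\cW(\sqrt\eta)$ we have $\|W\|^2\le2k$. Insert the factor $e^{-\beta N\eta^6\|W\|^2/(2\epsilon^2)}$ into the integral $\cN(\sqrt\eta)$ and extend it to all $W$. The resulting Gaussian integral is largest when $Ca=0$. Thus
\[
\cN(\sqrt\eta)\le e^{\beta Nk\eta^2}\det(\cL^T\cL+\eta^6)^{-1/2}.
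\]
This bound is always at most $e^{O(N)}$. By Lemma~\ref{Lem det}, it is at most $e^{-\beta N(d(Z)-o_\eta(1))}$ outside an event of probability $e^{-cN^{3/2}}$.

Suppose that some $W\in\cW(\sqrt\eta)$ has $\|\cL W+Ca\|\le\delta/2$. Let $F$ have blocks $a$ and $W$, and let $S=(F^*F)^{-1/2}=1+O(\sqrt\eta)$. Then
\[
XFS-FSZ=(XF-FZ)S+F(ZS-SZ)
\]
has norm at most $\delta$ for small $\eta$, so $\cE(Z,\delta)$ holds. Since $\int\varphi_1=1$, it follows that outside $\cE(Z,\delta)$,
\[
\cN(\sqrt\eta)\le(e/\epsilon)^{\beta Nk}e^{-\beta N\delta^2/(8\epsilon^2)}\le e^{-2N/\eta}.
\]
Taking expectations and using \eqref{first moment} proves (ii).
\end{proof}

\subsection{Asymptotics for almost invariant subspaces}

\begin{proof}[Proof of Proposition~\ref{Prop main}]
\emph{The lower bound.} Take $I=\emptyset$. If $W^*W=1$, then \eqref{duality} gives
\[
q_W^*(WZ)\le\sup_u\big(2\langle uW^*,WZW^*\rangle-\Sigma(uW^*)\big)\le\cV(WZW^*)=\cV(Z).
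\]
Under the density $\varphi_1$, with probability tending to one, $W^*W=1+o(1)$ and $W$ is flat by \eqref{fourth}. By \eqref{F def} and the continuity of $\cF_\epsilon$,
\[
\cA(\sqrt\eta)\ge\exp\Big(-\frac{\beta N}2\big(\cV(Z)-k+k\epsilon^2\big)-o(N)\Big).
\]
Lemma~\ref{Lem KR}\,(ii) now gives \eqref{prop lower} as $\eta\to0$.

\smallskip
\emph{Reduction of the upper bound.} Apply Lemma~\ref{Lem KR}\,(i) to a sequence that realises $\Lsup[\cE(Z,\eta^3)\cap\cB_R]$. Let $\Theta$ be the maximiser in \eqref{duality} for $M=Z$, so that $\|\Theta\|_\op\le R/(1-|\tau|)$. For $W\in\cW(c_0\eta)$ put
\[
y^\perp=(1-\hat W\hat W^*)y=-(1-\hat W\hat W^*)Ca .
\]
Choose $u=W\Theta+y^\perp/2$ in \eqref{p formula}. Since $W^*y^\perp=0$ and $Q+\epsilon^2\le2$,
\[
q_W^*(y)\ge2\langle W\Theta,y\rangle-\Sigma(W\Theta W^*)+\tfrac12\|y^\perp\|^2-O(\eta).
\]
Define
\[
T=\begin{pmatrix}a\Theta a^*&a\Theta W^*\\W\Theta a^*&0\end{pmatrix},\qquad \Delta=2\langle T,X\rangle-\Sigma(T).
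\]
We have $\langle T,X\rangle=\langle a\Theta,Aa+BW\rangle+\langle W\Theta,Ca\rangle$. So \eqref{W def} gives
\[
\langle T,X\rangle+\langle W\Theta,y\rangle=\langle\Theta,Z\rangle+O(\eta),\qquad \Sigma(T)+\Sigma(W\Theta W^*)=\Sigma(\Theta)+O(\eta).
\]
Hence $q_W^*(y)\ge\cV(Z)-\Delta+\frac12\|y^\perp\|^2-O(\eta)$. By \eqref{p formula},
\begin{equation}\label{reduction}
e^{\beta Nd(Z)}\cA(c_0\eta)\le e^{-\beta N(\cR(Z)-O(\eta))}\int\exp\Big(\frac{\beta N}2\Big(\Delta-\frac12\|y^\perp\|^2\Big)\Big)\,\mathsf m(dW).
\end{equation}

\smallskip
\emph{Sharp sub-Gaussian entries.} For fixed $W$, the matrix $T$ is deterministic and bounded, and only $o(N)$ of its diagonal entries are nonzero. So \eqref{sharp pair} and \eqref{sharp diag} give $\E e^{\beta N\Delta/2}\le e^{o(N)}$, uniformly in $\|W\|_\op\le2$. The measure $\mathsf m$ has mass at most $e^{o(N)}$, by Lemma~\ref{Lem volume} with $\Pi=0$. Taking for $\cH$ the whole space and letting $\eta\to0$ proves \eqref{prop upper} with $\gamma_R=1$.

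\smallskip
\emph{General entries.} Take $\cH$ from Lemma~\ref{Lem isometry}, with $\kappa\le1/2$ to be chosen, and work on $\cH$. Let $\Pi$ be the projection onto the span of the columns of $Ca$ and $B^*a$. Put
\[
\omega=\Pi\hat W,\qquad a'=a\Theta^*Q^{1/2},\qquad b'=a\Theta Q^{1/2}.
\]
Then
\begin{align*}
\Sigma(T)&\ge\|a'\|^2+\|b'\|^2+2\tau\langle a',b'\rangle,\\
2\langle T,X\rangle&=2\langle a\Theta,Aa\rangle+2\langle Ca'+B^*b',\omega\rangle\le2\langle a\Theta,Aa\rangle+\|Ca'+B^*b'\|^2+\|\omega\|^2 .
\end{align*}
Apply \eqref{isometry} to the pairs $(a',b')$ and $(a,a\Theta)$, both divided by $2R/(1-|\tau|)$. This gives
\begin{equation}\label{Delta bound}
\Delta\le\|\omega\|^2+c_1(\kappa\|a\|^2+t),
\end{equation}
where $c_1\ge1$ depends only on $R$ and $\tau$.

To control $\|a\|^2$, note that $\|Ca\|^2=\|y^\perp\|^2+\|\omega^*Ca\|^2$ and
\[
\|\omega^*Ca\|^2=\langle\omega\omega^*,Ca(Ca)^*\rangle\le R\,\|\omega^*\omega\|\,\|Ca\|\le\tfrac12R^2\|\omega^*\omega\|^2+\tfrac12\|Ca\|^2 .
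\]
Together with \eqref{isometry} for the pair $(a,0)$, this yields
\[
\|a\|^2\le2t+2\|Ca\|^2\le2t+4\|y^\perp\|^2+2R^2\|\omega^*\omega\|^2 .
\]
Choose $\kappa=1/(8c_1R^2)$. Then \eqref{Delta bound} implies
\[
\Delta-\tfrac12\|y^\perp\|^2\le\|\omega\|^2+\tfrac12\|\omega^*\omega\|^2+2c_1t .
\]
The projection $\Pi$ does not depend on $W$. By Lemma~\ref{Lem volume}, the integral in \eqref{reduction} is therefore at most $e^{\beta Nc_1t+o(N)}$ on $\cH$. By Lemmas~\ref{Lem KR}\,(i) and~\ref{Lem isometry}, the left side of \eqref{prop upper} is at most
\[
-\min\big\{\cR(Z)-c_1t,\ c\kappa(\kappa+t)\big\}\qquad\text{for every }t\ge0 .
\]
If $\cR(Z)\le c\kappa^2$, take $t=0$. Otherwise take the better of $t=0$ and $t=\cR(Z)/(2c_1)$. Since $c,c_1,\kappa$ do not depend on $k$, this proves \eqref{prop upper}.
\end{proof}

We next treat bounded exchangeable entries. The variational formula has two localised parts: finitely many exceptional indices, labelled by $I_0$, and groups of about $\sqrt N$ indices, labelled by $I_1$. Precisely, a \emph{profile} consists of
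\begin{itemize}
\item a finite ordered set $I=I_0\sqcup I_1$, a matrix $a\in\F^{I\times k}$ and a number $\lambda>0$;
\item a matrix $M\in\F^{I\times I}$ that vanishes on the diagonal and outside $I_1\times I_1$;
\item a joint law $\nu$ of a column $\bb\in\F^{I}$ and two rows $\cc\in\F^{1\times I}$, $\ww\in\F^{1\times k}$, with finite second moments.
\end{itemize}
Let $\nu_0$ be the following reference law. The row $\ww$ and the pairs $(\bb_i,\cc_i)$ are independent. The real coordinates of $\ww$ are independent $N(0,1/\beta)$ variables. The pair $(\bb_i,\cc_i)$ has law $\mu$ for $i\in I_0$, and is centred Gaussian with covariance \eqref{covariance} for $i\in I_1$.

For $m\in\F^2$, let $\Lambda^*(m)$ be the least value of $\Ent(\mu'|\mu)$ among laws $\mu'$ with mean $m$, and $+\infty$ if there is no such law of finite entropy. Let $\Gamma_\nu=\E_\nu[\mathsf r^*\mathsf r]$, where $\mathsf r$ is the row $(\ww,\ww Z-\cc a)$. We define
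\[
\cS_\eta(Z)=\inf\Big\{\frac1{\beta\lambda}\sum_{i<j}\Lambda^*\big(\sqrt\lambda M_{ij},\sqrt\lambda M_{ji}\big)+\frac1\beta\Ent(\nu|\nu_0)+\cF_{\eta^2}(\Gamma_\nu)\Big\},
\]
where the infimum is over profiles with
\begin{equation}\label{defect}
\big\|a^*a+\E_\nu[\ww^*\ww]-1\big\|+\big\|Ma+\E_\nu[\bb\ww]-aZ\big\|<\sqrt\eta .
\end{equation}
We call the expression in braces the \emph{cost} of the profile.

\begin{proposition}[\textbf{Almost invariant subspaces for bounded entries}]\label{Prop bounded}
For bounded exchangeable entries and $\spec Z\cap E=\emptyset$, the limit
\begin{equation}\label{R mu}
\cR_\mu(Z)=\lim_{\eta\to0}\cS_\eta(Z)-d(Z)
\end{equation}
exists, and $\lim_{\delta\to0}\Linf[\cE(Z,\delta)]=\lim_{\delta\to0}\Lsup[\cE(Z,\delta)]=-\cR_\mu(Z)$.
\end{proposition}

\begin{proof}
Enlarge the probability space so that $W$ has density $\varphi_1$ and is independent of $X$. By \eqref{F def},
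\begin{equation}\label{A as mean}
\E[\mathbf 1_\cH\,\cA(r)]=e^{o(N)}\,\E\big[\mathbf 1_\cH\mathbf 1_{W\in\cW(r)}\,e^{-\beta N\cF_\epsilon(\Gamma)}\big].
\end{equation}

\emph{Step 1: realising a profile.} Take a profile of finite cost that satisfies \eqref{defect}. By truncation and approximation in $L^1(\nu_0)$, we may assume that $f=d\nu/d\nu_0$ is bounded and continuous. This changes the entropy and the second moments arbitrarily little.

Replace each index in $I_1$ by a group of $\ell=\lfloor\sqrt{N/\lambda}\rfloor$ indices, and call the new index set $\tilde I$. Let $\iota:\F^I\to\F^{\tilde I}$ be the isometry that spreads each coordinate evenly over its group. We use \eqref{A as mean} for $(\tilde I,\iota a)$.

Define a product measure $\Q$ by two changes. Pairs that join the groups $i<j$ get the law with mean $\sqrt\lambda(M_{ij},M_{ji})$ and least entropy. For each $j\notin\tilde I$, the law of
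\[
(\bb,\cc,\ww)=\big((x_{ij})_{i\in\tilde I},\,(x_{ji})_{i\in\tilde I},\,\sqrt Nw_j\big)
\]
is tilted by a density proportional to $f(\iota^*\bb,\cc\iota,\ww)$.

By the central limit theorem, the untilted law of $(\iota^*\bb,\cc\iota,\ww)$ converges to $\nu_0$, with all moments bounded. Hence $\Ent(\Q|\P)/(\beta N)$ converges to the sum of the first two terms of the cost. Under $\Q$, we have $\Gamma\to\Gamma_\nu$ in probability, and $W$ and $C\iota a$ are flat with high probability by \eqref{fourth}.

The mean of $A\iota a$ under $\Q$ is $\iota Ma+o(1)$. By symmetry within the groups, the mean of $BW$ is $\iota\,\E_\nu[\bb\ww]+o(1)$. Both have total variance $O(|\tilde I|/N)=o(1)$. So $\Q[W\in\cW(\sqrt\eta)]\to1$. By \eqref{entropy} and \eqref{A as mean}, $\E\cA(\sqrt\eta)\ge e^{-\beta N\,\mathrm{cost}-o(N)}$. Lemma~\ref{Lem KR}\,(ii) now gives, for every $\delta>0$,
\begin{equation}\label{bounded lower}
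\Linf[\cE(Z,\delta)]\ge d(Z)-\liminf_{\eta\to0}\cS_\eta(Z).
\end{equation}

\emph{Step 2: an entropy bound.} Apply Lemma~\ref{Lem KR}\,(i) to a sequence that realises $\Lsup[\cE(Z,\eta^3)\cap\cB_R]$, with $\cH=\{\|B\|_\op,\|C\|_\op\le R\}$. By pigeonholing in \eqref{A as mean}, there is an event $\cE'\subset\cH\cap\{W\in\cW(c_0\eta)\}$ on which $\Gamma$ is within $1/N$ of a deterministic $\Gamma_N$, and for which
\[
\E[\mathbf 1_\cH\,\cA(c_0\eta)]\le\P[\cE']\,e^{-\beta N\cF_\epsilon(\Gamma_N)+o(N)} .
\]
We may assume that $\log\P[\cE']=O(N)$, since otherwise the upper limit is $-\infty$.

Let $\Q=\P[\,\cdot\,|\cE']$ and $M=\E_\Q A$. Let $\nu$ be the average over $j\notin I$ of the $\Q$-law of $((x_{ij})_{i\in I},(x_{ji})_{i\in I},\sqrt Nw_j)$. By exchangeability, this triple has the same $\P$-law $\nu_1$ for every $j$. Superadditivity and convexity of relative entropy give
\[
-\log\P[\cE']=\Ent(\Q|\P)\ge\sum_{i<j}\Lambda^*\big(\sqrt NM_{ij},\sqrt NM_{ji}\big)+n\Ent(\nu|\nu_1).
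\]
In particular, $\Ent(\nu|\nu_1)$ is bounded. We have $\Gamma_\nu=\Gamma_N+o(1)$. By Jensen's inequality, the left side of \eqref{defect} is at most $c_0\eta+o(1)$. Flatness makes $|\ww|^2$ and $|\cc a|^2$ uniformly integrable under $\nu$, uniformly in $N$. Since $\cE'\subset\cH$, the matrix $u=\E_\nu[\bb\ww]$ is bounded, and
\begin{equation}\label{L2 bound}
\E_\nu\|v^*\bb\|^2+\E_\nu\|\cc v\|^2=O(\|v\|^2)\qquad\text{for deterministic }v .
\end{equation}

\emph{Step 3: constructing a profile.} Choose $\sigma\to0$ with $\sigma^{-2}|I|=o(N)$. Put $I_0=\{i:|a_i|+|u_i|>\sigma\}$ and $I_1=I\setminus I_0$, so that $|I_0|=O(\sigma^{-2})$. By boundedness of the entries, $M_{ij}=O(N^{-1/2})$. So replacing by zero the diagonal of $M$, and its rows and columns in $I_0$, changes $M$ by $o(1)$. It does not increase the sum of the $\Lambda^*$.

It remains to make the reference law Gaussian on $I_1$. Let the columns of $O$ be the left singular vectors of $(a_{I_1},u_{I_1})$ with singular value at least $\sqrt\sigma$. The rows of $O$ have norm at most $\sqrt\sigma$, and $(1-OO^*)(a_{I_1},u_{I_1})=o(1)$. Put $\vartheta=(O^*\bb_{I_1},\cc_{I_1}O)$. By the central limit theorem, under $\nu_1$ we can couple $\vartheta$ with its Gaussian counterpart $\vartheta'$ so that $\vartheta-\vartheta'\to0$ in probability.

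Define $\nu'$ as follows. Sample from $\nu$, and then sample $\vartheta'$ given $\vartheta$ from this coupling. By \eqref{entropy}, there is still an event of probability $1-o(1)$ on which $\vartheta-\vartheta'=o(1)$ uniformly. Condition on this event. Finally, resample the coordinates in $I_1$ from their law under $\nu_0$, conditioned on $(O^*\bb_{I_1},\cc_{I_1}O)=\vartheta'$.

The two sampling steps do not increase relative entropy, and the conditioning increases it by at most $o(1)$. So $\Ent(\nu'|\nu_0)\le\Ent(\nu|\nu_1)+o(1)$. By unitary invariance of the Gaussian law, the resampled components orthogonal to $O$ are centred and independent of everything else. Uniform integrability and \eqref{L2 bound} then give
\[
\Gamma_{\nu'}=\Gamma_\nu+o(1),\qquad \E_{\nu'}[\bb\ww]=u+o(1).
\]
With $\lambda=N$, we have obtained a profile that satisfies \eqref{defect} for small $\eta$. Its cost is at most $-\frac1{\beta N}\log\P[\cE']+\cF_\epsilon(\Gamma_N)+o(1)$. Therefore
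\[
\Lsup[\cE(Z,\eta^3)\cap\cB_R]\le d(Z)-\cS_\eta(Z)+o_\eta(1).
\]
Let $\eta\to0$ and then $R\to\infty$, using \eqref{norm bound}. This gives $\lim_{\delta\to0}\Lsup[\cE(Z,\delta)]\le d(Z)-\limsup_{\eta\to0}\cS_\eta(Z)$. Together with \eqref{bounded lower}, it proves the proposition.
\end{proof}

\subsection{From approximate to true eigenvalues}

Let $\cK$ be a compact set of matrices of bounded size, with norm at most $R$ and spectra outside $E$. Put $\cE(\cK,\delta)=\bigcup_{Z\in\cK}\cE(Z,\delta)$. We have
\begin{equation}\label{inclusion}
\cE(Z',\delta)\subset\cE(Z,2\delta)\qquad\text{if }\|Z-Z'\|\le\delta .
\end{equation}
So if $\cR\ge\alpha$ on $\cK$, then \eqref{prop upper} and a finite cover give
\begin{equation}\label{compact}
\lim_{\delta\to0}\Lsup[\cE(\cK,\delta)\cap\cB_R]\le-\min\{\alpha,\gamma_R(1+\alpha)\}.
\end{equation}

A non-normal matrix can have an approximate eigenvalue far from its spectrum. We now show that, outside $E$, this is negligible at speed $N$.

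\begin{lemma}\label{Lem pseudo}
Let $\mathbb D$ be a closed disc with centre $z$ and radius $r$, disjoint from $E$. Let $\mathcal P_\delta$ be the event that $\chi(X)-z$ has a singular value at most $\delta$ and $\spec X\cap\mathbb D=\emptyset$. Then $\lim_{\delta\to0}\Lsup[\mathcal P_\delta]=-\infty$.
\end{lemma}

\begin{proof}
Fix $R\ge1$ and an integer $m$. On $\mathcal P_\delta$, the resolvent of $\chi(X)$ is holomorphic on $\mathbb D$. By the maximum principle, there are points $w_l$ with $|w_l-z|=lr/m$, and unit vectors $u_l$, such that
\[
\|(\chi(X)-w_l)u_l\|\le\delta,\qquad l=1,\dots,m .
\]
If $\beta=4$, regard $u_l$ as a vector in $\HH^N$. If $\beta=1$, regard it as the real matrix $(\re u_l,\im u_l)$, and regard $w_l$ as the corresponding real $2\times2$ block. In every case we get $Y=(u_1,\dots,u_m)\in\F^{N\times p}$, with $p\le2m$, and a block diagonal matrix $H$ such that $\|XY-YH\|\le\sqrt m\,\delta$.

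Let $\cK$ be the set of all $Z\in\F^{k\times k}$ with $m/2\le k\le2m$ and $\|Z\|_\op\le R$ whose spectrum lies in the union of $\mathbb D$ and its complex conjugate. We claim that for each $\delta_0>0$ there is $\delta>0$ with
\[
\mathcal P_\delta\cap\cB_R\subset\cE(\cK,\delta_0)\qquad\text{for all }N\ge2p .
\]

Otherwise there is a sequence of counterexamples with $\delta\to0$. After a unitary change of basis over $\F$, we may assume that the columns of $Y$ lie in $\F^p$ and that $X\F^p\subset\F^{2p}$. Along a subsequence, the restrictions $X|_{\F^p}$ and the matrices $Y$ and $H$ converge. The limits satisfy $X_\infty Y_\infty=Y_\infty H_\infty$.

Let $F$ be an orthonormal basis of the range of $Y_\infty$. Then $X_\infty F=FZ$ for some $Z$ with $\|Z\|_\op\le R$. This $Z$ is a quotient of $H_\infty$, so $\spec Z\subset\spec H_\infty$. The limits of the $u_l$ are nonzero, so $\spec Z$ contains the limits of the $w_l$. These lie on different circles and are therefore $m$ distinct points. Thus $Z\in\cK$. Since $\|XF-FZ\|\to0$, we have a contradiction, and the claim follows.

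By \eqref{Schur}, $\cR\ge\frac m4\min_{\mathbb D}\Omega$ on $\cK$. Apply \eqref{compact} and let $m\to\infty$. Then let $R\to\infty$, using \eqref{norm bound}.
\end{proof}

On $\cE(Z,\delta)$, the matrix $\chi(X)-z$ has a singular value at most $\delta$ for every $z\in\spec Z$. By Lemma~\ref{Lem pseudo}, for every $r>0$,
\begin{equation}\label{true eigenvalues}
\Linf\big[\operatorname{dist}(z,\spec X)\le r\ \text{ for all }z\in\spec Z\big]\ge\lim_{\delta\to0}\Linf[\cE(Z,\delta)]\ge-\cR(Z).
\end{equation}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems~\ref{Thm radius} and~\ref{Thm domain}]
By \eqref{norm bound}, there is $R_0=R_0(K)\ge1$ with $\Lsup[\cB_{R_0}^c]\le-1$. Put $c_*=\min\{1,\gamma_{R_0}\}$ in general, and $c_*=\infty$ for sharp sub-Gaussian entries. Let $\zeta^\rho$ denote the restriction of a configuration $\zeta$ to $\{\operatorname{dist}(\cdot,E)\ge\rho\}$. We claim that for all $\rho,\alpha>0$,
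\begin{equation}\label{key upper}
\Lsup\big[\cJ(\Xi_N^\rho)\ge\alpha\big]\le-\min\{\alpha,c_*\}.
\end{equation}
On this event we can select $k\le k_0(\rho,\alpha)$ points of $\Xi_N^\rho$ with $\frac12\sum\Omega\ge\alpha$, closed under conjugation if $\beta=1$. By the Schur decomposition over $\F$, they are the eigenvalues of a matrix $Z$ with $XF=FZ$ and $F^*F=1$. On $\cB_R$, this $Z$ lies in a fixed compact set on which $\cR\ge\alpha$, by \eqref{Schur}. Now \eqref{key upper} follows from \eqref{compact}, with $R=R_0$ in general and with $R\to\infty$ in the sharp case.

\emph{Part (i).} If $\spec X$ meets $U$, then $\cJ(\Xi_N^\rho)\ge\inf_UJ$ for $\rho=\operatorname{dist}(U,E)$. This gives the upper bound. For $z\in U^\circ$, there is a normal $Z$ of size $1$ or $2$ with $z\in\spec Z$ and $\cR(Z)=J(z)$. So \eqref{true eigenvalues} gives the lower bound.

\emph{Part (ii), upper bound.} Let $0<\alpha<\inf_{\mathsf C}\cJ$. By \eqref{key upper}, it suffices to find $\rho>0$ with $\cJ(\zeta^\rho)\ge\alpha$ for all $\zeta\in\mathsf C$. Suppose instead that $\zeta_l\in\mathsf C$, $\rho_l\to0$ and $\cJ(\zeta_l^{\rho_l})<\alpha$. The points of $\zeta_l^{\rho_l}$ are uniformly bounded, and so is their number at any fixed distance from $E$. Hence a subsequence converges to some $\zeta$ with $\cJ(\zeta)\le\alpha$. Along it $\zeta_l\to\zeta$ as well, so $\zeta\in\mathsf C$. This is a contradiction.

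\emph{Part (ii), lower bound.} Let $\zeta\in\mathsf O$ with $\cJ(\zeta)<c_*$. Deleting the points near $E$ and moving the others slightly, we may assume that $\zeta$ is finite and simple. Take $\rho$ small, and then take disjoint discs of a small radius $r$ around the points of $\zeta$.

Apply \eqref{true eigenvalues} to a normal $Z$ whose eigenvalues are the points of $\zeta$. With probability at least $e^{-\beta N\cJ(\zeta)-o(N)}$, each disc contains a point of $\Xi_N$. If $\Xi_N^\rho$ has no further point, then $\Xi_N\in\mathsf O$. If it has one, then $\cJ(\Xi_N^\rho)$ exceeds $\cJ(\zeta)$ by a fixed positive amount. The second case is negligible by \eqref{key upper}. This proves Theorem~\ref{Thm domain}.

Finally, let $\tau\ge0$. Then $f_{-\tau}\ge f_\tau$ in \eqref{Omega polar}, and $|z|\ge s$ implies $|\psi(z)|\ge\psi(s)$. So for $U=\{|z|\ge s\}$ and for $U=\{\re z\ge s\}$, we have $\inf_UJ=\inf_{U^\circ}J=\Phi_\tau(s)$. Theorem~\ref{Thm radius} follows, with $s_*$ defined by $\Phi_\tau(s_*)=c_*$.
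\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm necessity}]
Sufficiency is contained in Theorem~\ref{Thm domain}. For necessity we use the following fact. Let $M$ be normal of rank at most $4$, and suppose that $\|X-M\|_\op\le c_0$. Along the segment from $M$ to $X$, the spectrum stays in the union of the discs of radius $c_0$ around $\spec M$. There are at most nine such discs. By continuity, the eigenvalues of $X$ can be matched with those of $M$ at distance at most $18c_0$.

(i) Assume the large deviation principle. We have $\Omega(z)\ge V(z)-O(1+|z|)$. So for $M$ and $X$ as above,
\[
\int(\Omega-1)_+\,d\Xi_N\ge\cV(M)-O\big(1+\cV(M)^{1/2}\big).
\]
For each $\alpha>0$, the set $\{\zeta:\int\min\{(\Omega-1)_+,\alpha\}\,d\zeta\ge\alpha\}$ is closed, and $\cJ\ge\alpha/2$ on it. Hence, for fixed $c_0$ and large $v$,
\begin{equation}\label{planting}
\Lsup\big[\|X-M\|_\op\le c_0\text{ for some normal $M$ of rank $\le4$ with }\cV(M)\ge v\big]\le-\frac v2+O(\sqrt v).
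\end{equation}

First let $M$ retain only the $(1,1)$ entry of $X$. Then $X-M$ is independent of $M$, and $\|X-M\|_\op\le c_0$ with high probability. By \eqref{planting}, $\P[\cV(\xi_0)\ge u]\le e^{-(1-o(1))\beta u/2}$ as $u\to\infty$. So $\E e^{\gamma\beta\cV(\xi_0)/2}<\infty$ for every $\gamma\in(0,1)$. By \eqref{duality},
\[
\langle t,\xi_0\rangle\le\frac{\gamma\beta}2\cV(\xi_0)+\frac1{2\gamma\beta}\Sigma(t),
\]
and \eqref{sharp diag} follows.

Next suppose that \eqref{sharp pair} fails at $t=(t_1,t_2)$. Tilt the law $\mu$ of the pair exponentially by $t$. Let $\mu'$ be the tilted law and $m=(m_1,m_2)$ its mean. By Legendre duality,
\[
h=\Ent(\mu'|\mu)=\langle t,m\rangle-\log\E e^{\langle t,(\xi_1,\xi_2)\rangle}<\frac\beta2v_0,\qquad v_0=\frac{|m_1|^2+|m_2|^2-2\tau\re(m_1m_2)}{1-\tau^2}.
\]
Take four disjoint groups of $\ell=\lceil L\sqrt N\rceil$ indices, ordered cyclically. Give $(x_{ij},x_{ji})$ the law $\mu'$ whenever $j$ lies in the group that follows the group of $i$. By exchangeability, the resulting measure $\Q$ has $\Ent(\Q|\P)=4\ell^2h$.

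The nonzero part of $M=\E_\Q X$ is unitarily equivalent to $\ell N^{-1/2}M_0$, where $M_0=m_1P+m_2P^{-1}$ and $P$ is the cyclic shift of order four. Since $P^2=P^{-2}$,
\[
M_0M_0^*=|m_1|^2+|m_2|^2+2\re(m_1\bar m_2)P^2=M_0^*M_0,
\]
also when $\F=\HH$. So $M$ is normal of rank at most $4$, and $\cV(M)\ge4L^2v_0$. By \eqref{norm bound}, $\|X-M\|_\op\le c_0$ with high $\Q$-probability, where $c_0$ does not depend on $L$. Now \eqref{entropy} and \eqref{planting} give $4L^2h/\beta\ge2L^2v_0-O(L)$. This is false for large $L$.

(ii) If the entries are not sharp sub-Gaussian, then in the same way some exponential tilt of the law of $g$ has mean $m\ne0$ and entropy $h<\beta|m|^2/2$. Give this law to the entries in the top left $\ell\times\ell$ corner of $\sqrt N\mathcal G$. The mean of $X$ is then normal of rank one. Its nonzero eigenvalue is $(L+o(1))z_0$, where $z_0$ is the eigenvalue of the scalar
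\[
\sqrt{1+\tau}\,\re m+\sqrt{1-\tau}\,(m-\re m).
\]
In particular, $V(z_0)=|m|^2$. Let $U$ be the disc of radius $19c_0$ around $Lz_0$. By \eqref{entropy}, $p_N(U)\ge e^{-L^2hN-o(N)}$. On the other hand, $\inf_UJ\ge L^2|m|^2/2-O(L)$. So Theorem~\ref{Thm domain}\,(i) with $c_*=\infty$ fails for large $L$.

If $\beta=1$, then $z_0$ is real, and $s=L|z_0|-19c_0$ satisfies $\Phi_\tau(s)=L^2|m|^2/2-O(L)$. Hence \eqref{radius} fails for the spectral radius for all large $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm bounded}]
Define
\begin{equation}\label{J mu}
J_\mu(z)=\inf\big\{\cR_\mu(Z):\ Z\in\F^{k\times k},\ k\le2,\ z\in\spec Z\subset\{z,\bar z\}\big\}.
\end{equation}
By Proposition~\ref{Prop bounded} and \eqref{inclusion}, $\cR_\mu$ is lower semicontinuous. By \eqref{norm bound}, it tends to infinity with $\|Z\|_\op$. Hence $J_\mu$ is lower semicontinuous.

The lower bound follows from Proposition~\ref{Prop bounded} and the first inequality in \eqref{true eigenvalues}. For the upper bound, let $\cK$ be the compact set of matrices with $\|Z\|_\op\le R$ that occur in \eqref{J mu} for some $z\in\overline U$. If $\spec X$ meets $U$ and $\cB_R$ holds, then $\cE(\cK,\delta)$ holds for every $\delta>0$. Apply Proposition~\ref{Prop bounded} on a finite cover of $\cK$, and let $R\to\infty$.

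Finally, $J_\mu\le J$ by \eqref{prop lower}. Comparing the lower bound just proved with Theorem~\ref{Thm domain}\,(i) on small discs gives $J_\mu\ge\min\{J,c_*\}$.
\end{proof}

\end{document}
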